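\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exa}[thm]{Example}

\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Topoi}{\mathsf{Topoi}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\Ps}{\mathsf{Ps}}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Sk}{\mathbb{S}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nt}{\Rightarrow}

\title{Free algebras among locales and topoi}
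\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the continuous functor problem of Freyd and Kelly for locales and for Grothendieck topoi. For every small weighted limit sketch, the models in locales are reflective among all diagrams, and the models in topoi are bireflective. We deduce that every variety has free localic algebras, that localic rings, lattices, categories and groupoids have all small colimits, and that every topos has a grouplike reflection. We describe the free localic algebra as a limit of algebras with small presentations, and we bound its weight. The proof cuts a model down along elementary submodels of set theory and reassembles the pieces by a directed colimit of generalised points.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section*{Introduction}

\subsection*{Landscape}
Much of point-free topology concerns spaces that carry algebraic structure.
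\begin{itemize}
\item[$\star$] \textit{Localic groups} \cite{Wra} have a theory of their own, in which every subgroup is closed \cite{IKPR}.
\item[$\star$] \textit{Localic groupoids} represent all Grothendieck topoi \cite{JT}.
\item[$\star$] Some properties of a \textit{topos}, such as being grouplike \cite{JM}, say that a certain cone of geometric morphisms is a limit cone.
\end{itemize}
All of these are models of limit sketches, and the first question about such models is whether they can be freely generated. For topological groups and topological algebras the answer goes back to Markov and Mal'cev \cite{Mar,Mal}. The general question is the \textit{continuous functor problem} of Freyd and Kelly \cite{FK}: are the $\mc K$-valued models of a limit sketch reflective among all $\mc K$-valued diagrams?

The answer is positive when $\mc K$ is locally presentable \cite{GU} or locally bounded \cite{FK,Kel}, and this extends to enriched categories \cite[Sec.~11]{LP}. In dimension two, \cite[Thm.~4.3]{DLS} constructs free Kan injectives for a set of morphisms, provided that all objects are small. These theorems rely on a size condition that makes a transfinite construction converge.

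Locales fail such conditions. They have no generating set, and a union of a chain of subalgebras need not be a subalgebra, however large its cofinality (\ref{exa:nogen} and \ref{exa:chain}). Thus the usual estimate for the size of a generated subalgebra is unavailable. For groups one can take closures and use regularity instead, and we claim no novelty for the existence of free localic groups. A general localic algebra satisfies no separation axiom. We know of no earlier solution of the problem for locales or for topoi, even for finite product sketches, although we have not seen these two cases singled out in print.

\subsection*{Contribution}
We show that the answer is positive in both cases, for all small sketches and within ZFC.

\begin{thm*}[\ref{thm:loc} and \ref{thm:top}]
Let $\Sk$ be a small weighted limit sketch. The models of $\Sk$ in $\Loc$ are reflective among all diagrams in $\Loc$. The models of $\Sk$ in $\Topoi$ are bireflective among all diagrams in $\Topoi$.
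\end{thm*}

The proof also describes the reflection. For universal algebra it gives the following.

\begin{thm*}[\ref{cor:variety} and \ref{cor:markov}]
The localic algebras of any variety form a cocomplete category, monadic over $\Loc$. Let the infinite cardinal $\mu$ bound the number of operations and the weight of a locale $X$. The free localic algebra on $X$ is the limit of the $\mu$-presented algebras under $X$, and it has weight at most $2^\mu$. If the variety is non-trivial and $X$ is completely regular, then $X$ embeds in it.
\end{thm*}

\subsection*{Results and structure of the paper}
Section~\ref{sec:frame} reduces the problem to the construction of sections and introduces \textit{windows}, which are elementary submodels of a fixed small size.

Section~\ref{sec:loc} treats locales. The part of a model $A$ seen through a window $N$ presents a small model $A^N$ (\ref{prop:trace}). There is in general no natural map between $A$ and $A^N$, in either direction. However, the limit $G$ of all small models under the given diagram maps to every $A^N$, and these maps increase with $N$ (\ref{lem:mono}). Their directed join is a morphism $G\to A$, which is all we need.

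Section~\ref{sec:top} treats topoi, where the directed join becomes a filtered colimit. The transition maps are now data, and they must be coherent. A rigidity lemma (\ref{lem:rigid}) supplies all the required equations. Section~\ref{sec:apps} collects applications, and Section~\ref{sec:end} lists some questions.

Elementary submodels are a standard tool in topology \cite{Dow}. Our $A^N$ is a point-free variant of the interpretation of spaces and locales over a model of set theory, due to Zapletal \cite{Zap} and Bannister \cite{Ban}. Bannister proves that interpretation in a forcing extension preserves limits of locales, which is the closest precedent for \ref{prop:trace}. For limit theories, the compatibility of colimits with restriction to elementary submodels appears in \cite{CKR}, and Step~1 of \ref{prop:tight} is of the same kind. The new ingredients are the comparison between different windows and the resulting morphism back into $A$.

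\subsection*{Notations and preliminary definitions}
We write $\Op Y$ for the frame of a locale $Y$. Its \textit{weight} is the least size of a base. It is \textit{$\mu$-presented} if $\Op Y$ has a presentation with at most $\mu$ generators and $\mu$ relations. The $2$-category $\Topoi$ consists of Grothendieck topoi, geometric morphisms, and natural transformations between inverse images. Likewise $f\le g$ in $\Loc$ means $f^*\le g^*$. Both $2$-categories have all small weighted bilimits and bicolimits; our general references are \cite{Stone,Ele}. We write $\Ps$ for categories of pseudonatural transformations and modifications, and \textit{lex} for finitely complete or finite-limit-preserving.

\section{The framework of sketches and windows}\label{sec:frame}

This section states the problem, shows where the classical arguments break, and recalls the little set theory we need. Here $\mc K$ is either $\Loc$ or $\Topoi$. In $\Loc$ every invertible $2$-cell is an identity, so the prefixes \textit{pseudo} and \textit{bi} can be dropped.

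\subsection{Models and submodels}

\begin{defn}[Sketches and models]
A \textit{sketch} $\Sk$ is a small $2$-category $\mc C$ with a set of cones. A cone consists of a small $2$-category $\mc J$, $2$-functors $W\colon\mc J\to\mathsf{cat}$ and $D\colon\mc J\to\mc C$, an object $c$, and a pseudonatural transformation $\gamma\colon W\nt\mc C(c,D-)$. For $i=(j,w)$ with $w\in Wj$, we put $c_i=Dj$ and call $p_i=\gamma_j(w)\colon c\to c_i$ a \textit{leg}. We write $|\Sk|$ for the total number of cones and cells in these data.

A \textit{diagram} is a pseudofunctor $A\colon\mc C\to\mc K$. It is a \textit{model} if
\[\mc K(E,A_c)\longrightarrow\Ps\big(W,\mc K(E,A_{D-})\big)\]
is an equivalence for every cone and every $E\in\mc K$. Diagrams, pseudonatural transformations and modifications form a $2$-category $\Diag$, and models span a full sub-$2$-category $\Mod$. We abbreviate $(Af)^*$ to $f^*$.
\end{defn}

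Bilimits commute with each other, so $\Mod$ has small weighted bilimits, computed pointwise.

\begin{defn}[Submodels]\label{def:sub}
A \textit{submodel} of a model $A$ is a family of sublocales, or subtopoi, $B_c\subseteq A_c$ such that:
\begin{enumerate}
\item $Af$ maps $B_c$ into $B_d$ for every $f\colon c\to d$;
\item for every cone, a morphism $x\colon E\to A_c$ factors through $B_c$ as soon as each $(Ap_i)x$ factors through $B_{c_i}$.
\end{enumerate}
\end{defn}

Since composition with an embedding is fully faithful, a submodel is a model. Any intersection of submodels is a submodel.

Let $X$ be a diagram. A model \textit{under $X$} is a model $A$ with a morphism $a\colon X\to A$. A morphism $(A,a)\to(B,b)$ is a morphism $h$ with an isomorphism $ha\cong b$. Isomorphisms between such morphisms are required to respect these isomorphisms.

\begin{lem}[Freeness by sections]\label{lem:crit}
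Let $\eta\colon X\to G$ be a model under $X$. Suppose that every morphism $p\colon A\to G$ of models under $X$ admits a morphism $h\colon G\to A$ and an isomorphism $ph\cong 1$, both under $X$. Then
\[-\circ\eta\colon\Mod(G,A)\to\Diag(X,A)\]
is an equivalence for every model $A$.
\end{lem}
\begin{proof}
Given $a\colon X\to A$, put $G\times A$ under $X$ by $(\eta,a)$. A section of the first projection, followed by the second projection, is a morphism $f$ with $f\eta\cong a$.

Let $f,g\colon G\to A$ and $\beta\colon f\eta\nt g\eta$. Let $p\colon I\to G$ be the inserter, with universal $2$-cell $fp\nt gp$. The pair $(\eta,\beta)$ puts $I$ and $p$ under $X$. If $h$ is a section, the composite $f\cong fph\nt gph\cong g$ restricts along $\eta$ to $\beta$.

Finally, if $\alpha,\alpha'\colon f\nt g$ have the same restriction, then $\eta$ factors through their equifier. A section of the equifier gives $\alpha=\alpha'$.
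\end{proof}

\subsection{Two discouraging examples}

Both examples are immediate from known facts, and neither is used later.

\begin{exa}[There is no generating set]\label{exa:nogen}
For an uncountable cardinal $\kappa$, the locale of surjections $s\colon\mathbb N\to\kappa$ is non-empty \cite[C1.2.8]{Ele}. Suppose a non-empty locale $Y$ maps to it. For each $\alpha<\kappa$ some open $[s(n)=\alpha]$ has non-zero preimage, and for fixed $n$ these opens are disjoint. Hence $|\Op Y|\ge\kappa$. So no set of locales can separate, for all $\kappa$, the two constant maps from this locale to $1+1$. In particular $\Loc$ is not locally bounded.
\end{exa}

\begin{exa}[Long chains do not help]\label{exa:chain}
Let $\lambda$ be any infinite regular cardinal. The compact group $Z=(\mathbb Z/2)^\lambda$ is a localic group. For $\alpha<\lambda$, the elements supported in $\alpha$ form a closed subgroup $Z_\alpha$. The sublocale $Z'=\bigvee_\alpha Z_\alpha$ is the subspace of elements with bounded support. It is dense and proper, so it is not a subgroup, by the closed subgroup theorem \cite{IKPR}. Therefore
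\[\textstyle\bigvee_{\alpha<\lambda}(Z_\alpha\times Z_\alpha)\neq Z'\times Z'.\]
\end{exa}

\subsection{Windows}

\begin{defn}
Let $\mu\ge|\Sk|$ be an infinite cardinal, and fix a finite list of sets, the \textit{parameters}, which includes $\mu$ and $\Sk$. Let $\chi$ be a sufficiently large regular cardinal, and let $H_\chi$ be the set of sets of hereditary size less than $\chi$. A \textit{window} is an elementary submodel $N\prec(H_\chi,\in)$ of size $\mu$ which contains the parameters and satisfies $\mu\subseteq N$.
\end{defn}

We use the following standard facts \cite{Dow} without further comment.
\begin{itemize}
\item[$\star$] Every subset of $H_\chi$ of size at most $\mu$ is contained in a window. Thus the windows are directed under inclusion, and those containing such a subset are cofinal.
\item[$\star$] A window $N$ contains each of its finite subsets. If $S\in N$ and $|S|\le\mu$, then $S\subseteq N$. In particular all cells and cones of $\Sk$ lie in $N$.
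\item[$\star$] If a statement with parameters in $N$ has a witness in $H_\chi$, it has one in $N$. We call this \textit{elementarity}. For instance $f(S)\cap N=f(S\cap N)$ for a function $f\in N$ and a subset $S\in N$ of its domain.
\end{itemize}

\section{Locales through a window}\label{sec:loc}

In this section $\mc K=\Loc$. Fix a diagram $X$ and an infinite cardinal $\mu\ge|\Sk|$ such that each $X_c$ has a base of size at most $\mu$. Call a model \textit{small} if all its components are $\mu$-presented.

Let $a\colon X\to A$ be a model under $X$. The parameters of our windows include $X$, $A$, $a$ and a family of such bases.

\subsection{The trace of a model}

\begin{constr}[The trace]\label{con:trace}
For a window $N$, let $A^N_c$ be the locale whose frame has generators $[U]$ for $U\in\Op A_c\cap N$, subject to
\[[1]=1,\qquad [U\wedge V]=[U]\wedge[V],\qquad \Big[\bigvee S\Big]=\bigvee_{U\in S\cap N}[U].\]
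Here $S$ ranges over the subsets of $\Op A_c$ that belong to $N$. This locale is $\mu$-presented.

For $f\colon c\to d$, the assignment $[U]\mapsto[f^*U]$ respects the relations, because $f^*(S)\cap N=f^*(S\cap N)$. It also respects composition and order, so $A^N$ is a diagram.

The assignment $[U]\mapsto a^*U$ defines a morphism $X\to A^N$. Indeed, $a^*\bigvee S$ is the join of the basic opens $b$ with $b\le a^*U$ for some $U\in S$. Each such $b$ is in $N$, so $U$ can be found in $S\cap N$.
\end{constr}

\begin{prop}[Traces are models]\label{prop:trace}
The diagram $A^N$ is a small model under $X$. Moreover, for every cone with vertex $c$ and every $U\in\Op A_c\cap N$,
\begin{equation}\label{eq:boxes}
[U]=\bigvee\Big\{\bigwedge_{k=1}^n p_{i_k}^*[U_k]\ \Big|\ n\ge0,\ U_k\in\Op A_{c_{i_k}}\cap N,\ \bigwedge_{k=1}^n p_{i_k}^*U_k\le U\Big\}.
\end{equation}
\end{prop}
\begin{proof}
Fix a cone. Let $F$ be the set of finite sets of pairs $(i,U)$ with $U\in\Op A_{c_i}$. For $s\in F$ put $|s|=\bigwedge_{(i,U)\in s}p_i^*U$. Since $A$ is a model, the opens $|s|$ form a base of $A_c$. The third relation of \ref{con:trace}, applied to $S=\{|s| : |s|\le U\}$, gives \eqref{eq:boxes}.

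\textit{A presentation of $\Op A_c$.} A weighted cone from a locale $E$ to $A_{D-}$ is a family of frame maps $\theta_i\colon\Op A_{c_i}\to\Op E$ satisfying
\[\theta_{(j',W(k)w)}(U)=\theta_{(j,w)}((Dk)^*U),\qquad\theta_{(j,w)}(U)\le\theta_{(j,w')}(U)\]
for all $k\colon j\to j'$ and all arrows $w\to w'$. We regard these as \textit{compatibility inequalities} $\theta_i(U)\le\theta_{i'}(U')$.

Read a pair $(r,T)$, with $r\in F$ and $T\subseteq F$, as the relation $\bigwedge r\le\bigvee_{t\in T}\bigwedge t$. Then $\Op A_c$ is presented by the generators $(i,U)$ and the following \textit{rules}:
\begin{enumerate}
\item $\big(\emptyset,\{\{(i,1)\}\}\big)$ and $\big(\{(i,U),(i,V)\},\{\{(i,U\wedge V)\}\}\big)$;
\item $\big(\{(i,U)\},\{\{(i,V)\}:V\in S\}\big)$ whenever $U\le\bigvee S$;
\item $\big(\{(i,U)\},\{\{(i',U')\}\}\big)$ for each compatibility inequality.
\end{enumerate}
For $\Delta\subseteq F$, define $\overline\Delta$ by transfinite induction. Start with the supersets of members of $\Delta$. Then add $s$ whenever there is a rule $(r,T)$ such that $r\subseteq s$ and all the sets $s\cup t$, for $t\in T$, have already been added. The stage at which $s$ enters is its \textit{rank}. By the description of presented frames through coverages \cite[II.2.11]{Stone}, we have $|s|\le\bigvee_{d\in\Delta}|d|$ if and only if $s\in\overline\Delta$.

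\textit{Derivations pass through the window.} Let $\theta_i\colon\Op A^N_{c_i}\to\Op E$ be a weighted cone from $E$ to $A^N_{D-}$. For $s\in F\cap N$ put $\theta(s)=\bigwedge_{(i,U)\in s}\theta_i[U]$. Inspecting (1)--(3), every rule $(r,T)\in N$ satisfies $\theta(r)\le\bigvee_{t\in T\cap N}\theta(t)$. We claim that, for $s,\Delta\in N$,
\begin{equation}\label{eq:deriv}
|s|\le\bigvee_{d\in\Delta}|d|\quad\Longrightarrow\quad\theta(s)\le\bigvee_{d\in\Delta\cap N}\theta(d).
\end{equation}
We use induction on the rank of $s\in\overline\Delta\cap N$. If $s\supseteq d\in\Delta$, then $d$ is a finite subset of $N$, so $d\in N$ and $\theta(s)\le\theta(d)$. Otherwise, elementarity gives a rule $(r,T)\in N$ such that $r\subseteq s$ and all $s\cup t$ have smaller rank. Then
\[\theta(s)=\theta(s)\wedge\theta(r)\le\bigvee_{t\in T\cap N}\theta(s\cup t),\]
and the induction hypothesis applies to each term. This proves \eqref{eq:deriv}.

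\textit{The factorisation.} For $U\in\Op A_c\cap N$ define
\[\bar\theta[U]=\bigvee\{\theta(s): s\in F\cap N,\ |s|\le U\}.\]
This is monotone. It preserves finite meets, since both $|-|$ and $\theta$ turn finite unions into meets. Given $S\in N$, apply \eqref{eq:deriv} to $\Delta=\{d: |d|\le V\text{ for some }V\in S\}$. For $d\in\Delta\cap N$ such a $V$ exists in $N$, so we obtain $\bar\theta[\bigvee S]\le\bigvee_{V\in S\cap N}\bar\theta[V]$. Thus $\bar\theta$ defines a frame map $\Op A^N_c\to\Op E$.

Applying \eqref{eq:deriv} to $\Delta=\{\{(i,U)\}\}$ gives $\bar\theta[p_i^*U]=\theta_i[U]$. Hence every weighted cone factors through $A^N_c$. By \eqref{eq:boxes}, the factorisation is unique and depends monotonically on the cone.
\end{proof}

\subsection{Comparing two windows}

\begin{constr}[The candidate]\label{con:G}
There are at most $2^\mu$ small models under $X$, up to isomorphism. Indeed, there are at most $2^\mu$ presentations of size $\mu$, all frames involved have at most $2^\mu$ elements, and a frame map is determined by its values on generators. We may therefore define $G$ as the limit of the category of \textit{all} small models under $X$.

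It comes with a morphism $\eta\colon X\to G$ and projections $q_Q\colon G\to Q$ under $X$. They satisfy $kq_Q=q_{Q'}$ for every morphism $k\colon Q\to Q'$ of small models under $X$. We write $q_N$ for the projection to $A^N$.
\end{constr}

For windows $N\subseteq N'$, the assignment $[U]\mapsto[U]$ is usually not a frame map, because $S\cap N'$ can be larger than $S\cap N$. The two traces can nevertheless be compared on $G$.

\begin{lem}[Monotonicity]\label{lem:mono}
If $N\subseteq N'$ are windows and $U\in\Op A_c\cap N$, then $q_N^*[U]\le q_{N'}^*[U]$.
\end{lem}
\begin{proof}
Let $R_c\subseteq A^N_c\times A^{N'}_c$ be the sublocale defined by the relations
\[\pi_1^*[U]\le\pi_2^*[U]\qquad(U\in\Op A_c\cap N).\]
It is $\mu$-presented. The map from $X_c$ factors through it, since both sides pull back to $a^*U$.

We check that $R$ is a submodel. Condition \ref{def:sub}(1) holds because $f^*[U]=[f^*U]$. For condition (2), suppose that all legs send $(x,x')\colon E\to A_c^N\times A_c^{N'}$ into $R$. For each term of the join \eqref{eq:boxes} for $N$ we have
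\[x^*\bigwedge_kp_{i_k}^*[U_k]\ \le\ x'^*\bigwedge_kp_{i_k}^*[U_k]\ \le\ x'^*[U].\]
Hence $x^*[U]\le x'^*[U]$, as required.

So $R$ is a small model under $X$. It follows that $q_N=\pi_1q_R$ and $q_{N'}=\pi_2q_R$, which proves the inequality.
\end{proof}

\subsection{The free model}

\begin{thm}[Reflection for locales]\label{thm:loc}
The morphism $\eta\colon X\to G$ is a reflection of $X$ into models. Each $G_c$ has weight at most $2^\mu$, and each open cover of $G_c$ has a subcover of size at most $\mu$.
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:crit}. Let $p\colon A\to G$ be a morphism of models under $X$. For $U\in\Op A_c$ define
\begin{equation}\label{eq:h}
h^*U=\bigvee_{N\ni U}q_N^*[U].
\end{equation}
By Lemma~\ref{lem:mono} this join is directed, and it can be computed on any cofinal set of windows. Hence $h^*$ preserves finite meets. It preserves joins, because
\[h^*\bigvee S=\bigvee_{N\ni S}\ \bigvee_{U\in S\cap N}q_N^*[U]=\bigvee_{U\in S}h^*U.\]
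We also have $f^*q_N^*[U]=q_N^*[f^*U]$ and $\eta^*q_N^*[U]=a^*U$. So $h\colon G\to A$ is a morphism under $X$.

To prove $ph=1$, fix a small model $Q$ under $X$ and put $k=q_Qp$. We must show that $kh=q_Q$. Only a set of models $Q$ need be considered, so we may assume that they all lie in $H_\chi$. Let $N$ be any window containing $Q$, $k$, and a family of presentations of size at most $\mu$ of the frames $\Op Q_c$. All generators and relations then lie in $N$.

If $T\in N$ is a set of finite meets of generators, then $T\subseteq N$, and so
\[\Big[k^*\bigvee T\Big]=\bigvee_{t\in T}[k^*t].\]
Therefore the assignment $v\mapsto[k^*v]$ on generators respects the relations. The resulting frame map $\Op Q_c\to\Op A_c^N$ sends every $V\in\Op Q_c\cap N$ to $[k^*V]$. In particular these maps commute with each $f^*$ on generators, and so they form a morphism $\bar k\colon A^N\to Q$ under $X$.

It follows that $\bar kq_N=q_Q$, that is, $q_N^*[k^*v]=q_Q^*v$ for each generator $v$. This holds for cofinally many $N$, so $h^*k^*v=q_Q^*v$. Hence $ph=1$, and $\eta$ is a reflection.

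The weight bound holds because $G_c$ is a sublocale of a product of at most $2^\mu$ locales of weight at most $\mu$. Finally, take $A=G$ and $p=1$. Then $h=1$, so \eqref{eq:h} gives $q_N^*[U]\le U$. For an open cover $S$ of $G_c$ and a window $N\ni S$ we get
\[1=q_N^*\Big[\bigvee S\Big]=\bigvee_{U\in S\cap N}q_N^*[U]\le\bigvee(S\cap N).\qedhere\]
\end{proof}

\section{Topoi through a window}\label{sec:top}

Now let $\mc K=\Topoi$. We follow the same plan, with sites in place of frames. The inequality of Lemma~\ref{lem:mono} becomes a natural transformation whose codomain need not preserve covers, so we first isolate a condition that controls such transformations.

\subsection{Tight site diagrams}

A \textit{site} is a small lex category with a Grothendieck topology. A functor from a site to a site or a topos is \textit{continuous} if it is lex and preserves covers; it suffices to test a generating set of covers. Diaconescu's theorem gives $\Topoi(\mc E,\Sh(L))\simeq\Cont(L,\mc E)$.

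A \textit{site diagram} is a pseudofunctor $L$ from $\mc C^{\mathrm{op}}$ to sites, continuous functors and natural transformations. A diagram of topoi $B$ gives a pseudofunctor $B^*$ on $\mc C^{\mathrm{op}}$ by taking inverse images. We call a pseudonatural transformation lex, or continuous, if its components are. Morphisms $B\to\Sh(L)$ then correspond to continuous transformations $L\nt B^*$.

A \textit{full site} of $B$ is a family of small, full, generating subcategories $L_c\subseteq B_c$, closed under finite limits and under the functors $f^*$. With the jointly epic sieves as covers, it is a site diagram and $B\simeq\Sh(L)$. Any set of objects is contained in a full site.

For a site diagram $L$, a cone of $\Sk$, and a lex category $\mc E$, restriction along the legs is a functor
\[\rho\colon\Lex(L_c,\mc E)\longrightarrow\Cone_L(\mc E):=\Ps\big(W,\Lex(L_{D-},\mc E)\big).\]

\begin{defn}[Tightness]
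A site diagram $L$ is \textit{tight} if, for every cone and every topos $\mc E$:
\begin{itemize}
\item[(T1)] $\rho$ restricts to an equivalence between $\Cont(L_c,\mc E)$ and the full subcategory of objects of $\Cone_L(\mc E)$ whose legs $L_{c_i}\to\mc E$ are continuous;
\item[(T2)] $\rho$ is bijective on morphisms $\theta\nt\psi$ whenever $\theta$ is continuous and $\psi$ is lex.
\end{itemize}
Condition (T1) says that $\Sh(L)$ is a model.
\end{defn}

We shall establish tightness with the comparison lemma of Kock and Moerdijk.

\begin{lem}[Comparison lemma, {\cite[Sec.~2]{KM}}]\label{lem:KM}
Let $u\colon M\to L$ be a cover-preserving functor between sites, such that:
\begin{itemize}
\item[(a)] each $y\in L$ is covered by the arrows $ux\to y$;
\item[(b)] for $g\colon ux\to ux'$, the arrows $k\colon x''\to x$ such that $g\circ uk=uk'$ for some $k'\colon x''\to x'$ cover $x$;
\item[(c)] if $k,k'\colon x\to x'$ and $uk=uk'$, the arrows $l$ with $kl=k'l$ cover $x$;
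\item[(d)] for every covering sieve $S$ on $y$ and every $g\colon ux\to y$, the arrows $k$ with $g\circ uk\in S$ cover $x$.
\end{itemize}
Then restriction along $u$ is an equivalence $\Sh(L)\to\Sh(M)$.
\end{lem}

\subsection{The trace of a model}

For the rest of the section, fix a diagram $X$, a full site $C$ of $X$, and an infinite cardinal $\mu\ge|\Sk|$ which bounds the number of arrows of $C$. An object of $X_c$ is \textit{$\mu$-generated} if it is covered by at most $\mu$ arrows from objects of $C_c$. Such objects form a set up to isomorphism.

Let $a\colon X\to A$ be a model under $X$, and let $L$ be a full site of $A$. Choose a full site $C'$ of $X$ containing $C$ and $a^*L$. The parameters of our windows include $C$, $C'$, $L$ and the transformation $a^*\colon L\nt C'$.

\begin{constr}[The trace of a site]
For a window $N$, let $L^N_c$ consist of the objects and arrows of $L_c$ that lie in $N$. By elementarity it is a lex category, and its inclusion in $L_c$ preserves and reflects finite limits. Give it the topology generated by the sieves $S\cap N$, where $S\in N$ is a covering sieve of $L_c$.

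If $F\in N$ is any covering family, then $F\cap N$ generates the trace of the sieve generated by $F$, so it covers. Hence each $f^*$ restricts to a continuous functor. The structural $2$-cells restrict as well, and we obtain a site diagram $L^N$.
\end{constr}

\begin{prop}[Traces are tight]\label{prop:tight}
The site diagram $L^N$ is tight.
\end{prop}
\begin{proof}
Fix a cone with vertex $c$.

\textit{Step 1: classifying cones.} The category $\Cone_L(\mc E)$ is the category of models in $\mc E$ of a finitary cartesian theory $\mathbb T\in N$. It has a sort $\ell_i(U)$ for each index $i$ and each $U\in L_{c_i}$. It has unary function symbols for the action of $\ell_i$ on arrows and for the components of the $2$-cells of a pseudonatural cone. Its axioms express functoriality, preservation of each finite limit, naturality, coherence, and invertibility of the constraints.

Each symbol and each axiom is determined by finitely many cells of $\Sk$ and of $L$. Hence $\mathbb T\cap N$ is the corresponding theory for $L^N$.

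Let $M\in N$ be the cartesian syntactic category of $\mathbb T$, so that $\Lex(M,\mc E)\simeq\Cone_L(\mc E)$ \cite[D1.4.7]{Ele}. Formulas and proofs are finite. Thus the formulas in $N$ are those in the language of $\mathbb T\cap N$, and a sequent in $N$ is provable in $\mathbb T$ exactly when it is provable in $\mathbb T\cap N$. So $M^N=M\cap N$ is isomorphic to the syntactic category of $\mathbb T\cap N$, and
\[\Lex(M^N,\mc E)\simeq\Cone_{L^N}(\mc E).\]
Choose in $N$ a lex functor $u\colon M\to L_c$ classifying $\rho(1_{L_c})$, together with the isomorphism that witnesses this. It restricts to $u^N\colon M^N\to L^N_c$. Under the two equivalences, $\rho$ is precomposition with $u$ and with $u^N$ respectively.

Give $M$ the topology generated by the families $\ell_i(S)$, for $S$ a covering sieve of $L_{c_i}$. Give $M^N$ the topology generated by the families $\ell_i(S\cap N)$, for such $S\in N$. Then $u$ and $u^N$ are continuous, and continuous functors on $M$ or $M^N$ correspond to cones with continuous legs.

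\textit{Step 2: if $S\in N$ is a covering sieve on $x$ in $M$, then $S\cap N$ covers in $M^N$.} Call a family \textit{basic} if it is a pullback of a generating family. Starting from $S$, inductively add an arrow $g\colon z\to x$ whenever its composites with all members of some basic family on $z$ have been added. Since basic families are stable under pullback, $S$ covers exactly when $1_x$ is eventually added.

We show by induction on the stage that $g^*(S\cap N)$ covers in $M^N$ for each added arrow $g\in N$. This is clear for $g\in S$. Otherwise, elementarity lets us choose in $N$ the basic family, the sieve $S_0$ indexing it, and the arrow along which $\ell_i(S_0)$ is pulled back. The members indexed by $S_0\cap N$ form a pullback of a generating family of $M^N$. Their composites with $g$ lie in $N$ and were added earlier, so transitivity applies. Now take $g=1_x$.

\textit{Step 3: proof of} (T1). As $A$ is a model, $u$ induces an equivalence $\Sh(M)\simeq A_c$. This identifies $L_c$ with a full subcategory of $\Sh(M)$, and $u$ with the sheafified Yoneda functor. Hence $u$ satisfies (a), (b) and (c) of Lemma~\ref{lem:KM}. It also satisfies (d). Indeed, by (a) and (b) the arrows $uk$ in $g^*S$ are jointly epic, and a sieve of $M$ covers if it becomes jointly epic in $\Sh(M)$.

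Consider an instance of (a), (b) or (c) whose data lie in $N$. The covering family it provides is definable from those data, so it lies in $N$. Its trace covers, by the definition of $L^N$ or by Step~2. In (b), the arrow $k'$ can be found in $N$ whenever $k\in N$. Thus $u^N$ satisfies (a), (b) and (c).

The same argument proves (d) for the generating sieves $S\cap N$. The sieves of $L^N_c$ for which the conclusion of (d) holds, for all $g$, form a Grothendieck topology. So (d) holds for all covering sieves. Lemma~\ref{lem:KM} now shows that $u^N$ induces an equivalence of topoi, which is (T1).

\textit{Step 4: proof of} (T2). Write $u$ for $u^N$. Let $\theta,\psi\colon L^N_c\to\mc E$ with $\theta$ continuous and $\psi$ lex, and let $\alpha\colon\theta u\nt\psi u$. An extension $\bar\alpha\colon\theta\nt\psi$ must satisfy
\begin{equation}\label{eq:ext}
\bar\alpha_y\circ\theta(g)=\psi(g)\circ\alpha_x\qquad\text{for all }g\colon ux\to y.
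\end{equation}
By (a) the arrows $\theta(g)$ are jointly epic, so there is at most one extension.

For existence, take $g\colon ux\to y$ and $g'\colon ux'\to y$. By (a) and (b), the pullback $ux\times_yux'$ is covered by arrows of the form $(uk,uk')$ from objects $ux''$. For each of them, naturality of $\alpha$ gives
\[\psi(g)\,\alpha_x\,\theta(uk)=\psi(g\circ uk)\,\alpha_{x''}=\psi(g'\circ uk')\,\alpha_{x''}=\psi(g')\,\alpha_{x'}\,\theta(uk').\]
Since $\theta$ is continuous, the arrows $\psi(g)\alpha_x$ therefore agree on the pullbacks of the family $\theta(g)$. They glue to an arrow $\bar\alpha_y$ satisfying \eqref{eq:ext}. The same equation shows that $\bar\alpha$ is natural and that it extends $\alpha$.
\end{proof}

The restriction of $a^*$ to $L^N$ need not be continuous, since $a^*U$ may be very large. We have to cut down its values too.

\begin{lem}[The trace of the unit]\label{lem:xi}
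There are subobjects $\xi^N(U)\subseteq a^*U$, for $U\in L^N_c$, which form a continuous transformation $\xi^N\colon L^N\nt X^*$ with $\mu$-generated values. The inclusions are modifications. The subobjects $\xi^N(U)$ increase with $N$, and their union is $a^*U$.
\end{lem}
\begin{proof}
For $E\in C'_c\cap N$, let $E^N\subseteq E$ be the union of the images of the arrows $x\to E$ in $N$ with $x\in C_c$. It is $\mu$-generated and functorial for arrows in $N$, and $E$ is the directed union of the $E^N$. Recall that all arrows of $C_c$ lie in $N$.

The functor $(-)^N$ clearly preserves the terminal object. A pullback $E_1^N\times_{E^N}E_2^N$ is covered by the objects $x_1\times_Ex_2$, for arrows $x_1\to E_1$ and $x_2\to E_2$ in $N$. These are covered by objects $x\in C_c$ through pairs of arrows of $C_c$, and the resulting arrows $x\to E_1\times_EE_2$ lie in $N$. So this pullback is contained in $(E_1\times_EE_2)^N$, and the other inclusion is clear. Thus $(-)^N$ is lex.

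Let $F\in N$ be a jointly epic family into $E$, and let $t\colon x\to E$ lie in $N$, with $x\in C_c$. The object $x$ is covered by the arrows $l$ of $C_c$ for which $tl$ factors through a member of $F$. For each such $l$, the member and the factorisation can be found in $N$. So $(-)^N$ sends $F\cap N$ to a jointly epic family.

Now let $f\colon c\to d$ and $E\in C'_d\cap N$. We have $f^*(E^N)\subseteq(f^*E)^N$, because $f^*C_d\subseteq C_c$. The converse follows by applying the previous paragraph to the family of all $f^*t$, for $t\colon x\to E$ with $x\in C_d$.

Put $\xi^N(U)=(a^*U)^N$. The constraints of $a^*$ at objects of $L^N$ lie in $N$, so by the last paragraph they restrict to constraints for $\xi^N$. All the assertions follow.
\end{proof}

\subsection{A rigid candidate}

The next construction depends only on $X$, $C$ and $\mu$, and not on $A$.

\begin{defn}[Approximations and comparisons]
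An \textit{approximation} is a tight site diagram $K$ with at most $\mu$ arrows, together with a continuous transformation $\xi_K\colon K\nt X^*$ with $\mu$-generated values. A \textit{comparison} $e\colon K\to K'$ is a lex transformation $v_e\colon K\nt K'$ together with a modification $\lambda_e\colon\xi_K\to\xi_{K'}v_e$. We do not require $v_e$ to be continuous or $\lambda_e$ to be invertible.
\end{defn}

Approximations form a set up to isomorphism, and there is a set of comparisons between any two. We fix representatives and identify each approximation with its representative by a chosen isomorphism.

\begin{constr}[The candidate]\label{con:P}
Let $P_c$ be the classifying topos of the geometric theory whose models in $\mc E$ consist of:
\begin{itemize}
\item[$\star$] a continuous functor $\theta_K\colon K_c\to\mc E$ for each approximation $K$;
\item[$\star$] a natural transformation $\tau_e\colon\theta_K\nt\theta_{K'}v_{e,c}$ for each comparison $e\colon K\to K'$.
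\end{itemize}
No equations are imposed on the $\tau_e$. Precomposition with the functors $K(f)$, using the constraints of the $v_e$, makes $P$ a diagram. A morphism $B\to P$ amounts to continuous transformations $\theta_K\colon K\nt B^*$ and modifications $\tau_e\colon\theta_K\to\theta_{K'}v_e$. A $2$-cell between two such morphisms is a family of modifications commuting with the $\tau_e$.

The diagram $P$ is a model. Indeed, a weighted cone from $\mc E$ to $P_{D-}$ consists of objects $\Theta_K\in\Cone_K(\mc E)$ with continuous legs, and morphisms $\Theta_K\to\Theta_{K'}v_e$ in $\Cone_K(\mc E)$. By (T1) we have $\Theta_K\cong\rho(\theta_K)$ with $\theta_K$ continuous. By (T2) the given morphisms come from unique transformations $\tau_e$. Likewise, by (T2), a morphism of weighted cones comes from a unique family of transformations, and this family commutes with the $\tau_e$.

The data $(\xi_K,\lambda_e)$ define a morphism $X\to P$. Let $G$ be the least submodel of $P$ through which it factors, and let $\eta\colon X\to G$ be the factorisation. From now on $\theta_K\colon K\nt G^*$ and $\tau_e$ denote the data classified by the inclusion $G\to P$. We have isomorphisms $\eta^*\theta_K\cong\xi_K$ which identify $\eta^*\tau_e$ with $\lambda_e$.
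\end{constr}

\begin{lem}[Rigidity]\label{lem:rigid}
Let $K$ be tight. Let $\theta,\psi\colon K\nt G^*$ with $\theta$ continuous and $\psi$ lex, and let $\alpha,\beta\colon\theta\to\psi$ be modifications.
\begin{enumerate}
\item If $\eta^*\alpha=\eta^*\beta$, then $\alpha=\beta$.
\item If $\psi$ is continuous and $\eta^*\alpha$ is invertible, then $\alpha$ is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $B_c\subseteq G_c$ be the largest subtopos on which $\alpha_c$ and $\beta_c$ agree. A morphism $x\colon\mc E\to G_c$ factors through it exactly when $x^*\alpha_c=x^*\beta_c$. For $f\colon c\to d$, the constraints of $\theta$ and $\psi$ identify $f^*\alpha_d$ with $\alpha_cK(f)$, and similarly for $\beta$. This gives condition \ref{def:sub}(1).

If all legs send $x$ into $B$, the same identification gives $\rho(x^*\alpha_c)=\rho(x^*\beta_c)$. Then $x^*\alpha_c=x^*\beta_c$ by (T2). So $B$ is a submodel through which $X$ factors, and $B=G$.

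For (2), argue in the same way with the largest subtopos on which $\alpha_c$ is invertible. By (T1), $\rho$ reflects isomorphisms between continuous functors.
\end{proof}

\subsection{The free model}

\begin{thm}[Bireflection for topoi]\label{thm:top}
For every model $A$, the functor $-\circ\eta\colon\Mod(G,A)\to\Diag(X,A)$ is an equivalence.
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:crit}. Let $p\colon(A,a)\to(G,\eta)$ be a morphism of models under $X$. Choose a full site $L$ of $A$ which contains the values of $p^*\theta_K$ for all approximations $K$.

\textit{The morphism $h$.} By \ref{prop:tight} and \ref{lem:xi}, each window gives an approximation $(L^N,\xi^N)$. Write $\theta_N\colon L^N\nt G^*$ for the associated transformation. For $N\subseteq N'$, the inclusions $L^N\subseteq L^{N'}$ and $\xi^N\subseteq\xi^{N'}$ form a comparison, which gives a modification
\[\tau_{N,N'}\colon\theta_N\to\theta_{N'}|_{L^N}.\]
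The equations $\tau_{N,N}=1$ and $\tau_{N',N''}|_{L^N}\circ\tau_{N,N'}=\tau_{N,N''}$ hold after applying $\eta^*$. By Lemma~\ref{lem:rigid}(1) they hold in $G$. We can therefore define, for $U\in L_c$,
\[h^*U=\operatorname*{colim}_{N\ni U}\ \theta_N(U).\]

The colimit is directed, and any finite diagram of $L_c$ lies in cofinally many windows. So $h^*$ is a functor, and it is lex. If $S$ is a covering sieve on $U$, then $\theta_N(S\cap N)$ covers $\theta_N(U)$ for each $N\ni S$. Hence $h^*S$ covers $h^*U$.

The constraints of the $\theta_N$ commute with the $\tau_{N,N'}$, and inverse images preserve colimits. Thus $h^*\colon L\nt G^*$ is a continuous transformation, and the coprojections $\kappa_N\colon\theta_N\to h^*|_{L^N}$ are modifications. Finally,
\[\eta^*h^*\cong\operatorname*{colim}_N\xi^N\cong a^*,\]
and this identifies $\eta^*\kappa_N$ with the inclusion $\xi^N\subseteq a^*$. We have obtained a morphism $h\colon G\to A$ under $X$.

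\textit{It is a section.} Let $\varepsilon\colon\eta^*\cong a^*p^*\cong\eta^*h^*p^*$ be the structural isomorphism of $ph$. Fix an approximation $K$ and put $v=p^*\theta_K\colon K\nt L$. Then $a^*v\cong\eta^*\theta_K\cong\xi_K$ has $\mu$-generated values.

Choose a window $N$ containing all values and constraint components of $v$. Require also that it contain, for each object $z$ of each $K_c$, all members of a family of at most $\mu$ arrows from $C_c$ covering $a^*v(z)$. Then $v$ is a lex transformation into $L^N$, and $\xi^Nv=a^*v$. So $v$ and the isomorphism $\xi_K\cong a^*v$ form a comparison $e\colon K\to L^N$. Define
\[\sigma_K\colon\ \theta_K\xrightarrow{\ \tau_e\ }\theta_Nv\xrightarrow{\ \kappa_Nv\ }h^*v=h^*p^*\theta_K.\]
By construction $\eta^*\sigma_K=\varepsilon\theta_K$. Hence $\sigma_K$ is invertible, by Lemma~\ref{lem:rigid}(2).

For any comparison $e'\colon K\to K'$, consider the modifications
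\[(\sigma_{K'}v_{e'})\circ\tau_{e'}\qquad\text{and}\qquad(h^*p^*\tau_{e'})\circ\sigma_K\]
from $\theta_K$ to $h^*p^*\theta_{K'}v_{e'}$. They agree after applying $\eta^*$, by naturality of $\varepsilon$, and so they are equal by Lemma~\ref{lem:rigid}(1).

Thus $\sigma$ is an isomorphism between the inclusion $G\to P$ and its composite with $ph$. The inclusion is pointwise an embedding, so $\sigma$ comes from an isomorphism $1\cong ph$. The equations $\eta^*\sigma_K=\varepsilon\theta_K$ say that this is an isomorphism under $X$.
\end{proof}

\section{A harvest of left adjoints}\label{sec:apps}

We now specialise the sketch. The first subsection applies to both locales and topoi, the second returns to universal algebra, and the third concerns properties of topoi.

\subsection{Colimits and sheaves}

\begin{cor}\label{cor:colim}
For every sketch, and for $\mc K=\Loc$ or $\Topoi$, the $2$-category $\Mod$ has all small weighted bicolimits. Each evaluation $\Mod\to\mc K$, $A\mapsto A_c$, has a left biadjoint.
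\end{cor}
\begin{proof}
In $\Diag$, bicolimits exist pointwise, and evaluation at $c$ has the left biadjoint $Y\mapsto\mc C(c,-)\otimes Y$. Now apply the reflection.
\end{proof}

\begin{exa}
Localic categories and localic groupoids are the models of finite limit sketches. Thus their categories, with internal functors as morphisms, are cocomplete. The sheaf condition on a small site is a set of cones, so every presheaf with values in $\Loc$ has an associated sheaf. The Segal conditions on $\Delta^{\mathrm{op}}$ and on finite pointed sets give the free monoidal object and the free symmetric monoidal object of $\Topoi$ on any topos.
\end{exa}

\subsection{Free localic algebras}

Let $\mc V$ be a finitary variety. A \textit{localic $\mc V$-algebra} is a model in $\Loc$ of its Lawvere theory.

\begin{cor}\label{cor:variety}
Localic $\mc V$-algebras form a cocomplete category, monadic over $\Loc$. Let the infinite cardinal $\mu$ bound the number of operations and the weight of a locale $X$. Then the free algebra $F(X)$ is the limit of the $\mu$-presented localic $\mc V$-algebras under $X$. It has weight at most $2^\mu$, and each of its open covers has a subcover of size at most $\mu$.
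\end{cor}
\begin{proof}
Colimits and the left adjoint come from \ref{cor:colim}. Split coequalisers are preserved by the functors $(-)^n$, so the forgetful functor creates coequalisers of pairs that split in $\Loc$. Beck's theorem gives monadicity. The rest is \ref{con:G} and \ref{thm:loc} for the diagram $\mc C(c,-)\otimes X$, where $c$ is the generating object of the theory.
\end{proof}

Countably presented locales are quasi-Polish spaces \cite{Hec}. So for a countable signature and a second countable $X$, the free localic algebra is Lindel\"of, and it is a localic limit of quasi-Polish topological algebras.

The next statement is the point-free form of a theorem of \'Swierczkowski \cite{Swi}. Its proof uses a complete version of the Hartman--Mycielski construction \cite{HM}.

\begin{cor}[Generators embed]\label{cor:markov}
If $\mc V$ is non-trivial and $X$ is completely regular, the unit $X\to F(X)$ is an embedding.
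\end{cor}
\begin{proof}
Take $B\in\mc V$ with distinct elements $b_0,b_1$. Let $Z$ be the set of countably-valued measurable functions $[0,1]\to B$, modulo null sets. The measure of $\{f\neq g\}$ is a complete metric on $Z$, and the pointwise operations are Lipschitz. Sending $t$ to the function equal to $b_0$ on $[0,t)$ and to $b_1$ elsewhere embeds $[0,1]$ isometrically.

Finite localic powers of a complete metric space are spatial. Indeed, suppose that an open box is not below an open $O$ of the localic power. Successive refinement gives boxes not below $O$, each containing the closure of the next, with diameters tending to $0$. Their common point lies in the first box and not in $O$. Hence $Z$ is a localic $\mc V$-algebra.

Now $X$ embeds in a localic power of $[0,1]$ \cite[IV.1.7]{Stone}, and so in a localic power of $Z$. This embedding factors through the unit, which is therefore an embedding.
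\end{proof}

\subsection{Grouplike and preorderlike reflections}

\begin{cor}\label{cor:orth}
Let $\mc U$ be a set of functors $u\colon\mc A_u\to\mc B_u$ between small categories. Consider the topoi $\mc X$ such that restriction
\[[\mc B_u,\Topoi(\mc E,\mc X)]\longrightarrow[\mc A_u,\Topoi(\mc E,\mc X)]\]
is an equivalence for all $u\in\mc U$ and all topoi $\mc E$. They span a bireflective full sub-$2$-category of $\Topoi$.
\end{cor}
\begin{proof}
Let $\mc C$ have objects $x$ and $y_u$, with $\mc C(y_u,x)=\mc B_u$ and no other non-identity cells. Take two cones with vertex $y_u$, both with $\mc J=1$ and $D=x$. The first has weight $\mc B_u$ and $\gamma=1$, and the second has weight $\mc A_u$ and $\gamma=u$.

In a model, the first cone makes $A_{y_u}$ the cotensor of $A_x$ by $\mc B_u$. The second then says that $A_x$ has the stated property. So evaluation at $x$ is a biequivalence from $\Mod$ to the sub-$2$-category in question, and \ref{cor:colim} applies.
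\end{proof}

A topos is \textit{grouplike}, respectively \textit{preorderlike}, if all its categories of generalised points are groupoids, respectively preorders. Di Liberti and Ye \cite[Sec.~3.3 and 3.4]{DY} identify these topoi with the Kan injectives for the morphisms $u\otimes\mc E$, where $\mc E$ ranges over all topoi. In the first case $u$ is $\mathbf 2\to\mathbf 1$, and in the second $u$ identifies two parallel arrows. In both cases the condition is that of \ref{cor:orth}. These morphisms form proper classes, to which \cite[Thm.~4.3]{DLS} does not apply.

\begin{cor}
Grouplike topoi and preorderlike topoi are both bireflective in $\Topoi$.
\end{cor}

\section{Loose ends}\label{sec:end}

We close with three questions that our arguments do not answer.

\subsection{Constructive foundations}
The statements of \ref{thm:loc} and \ref{cor:variety} about existence make sense for locales in any elementary topos with a natural numbers object. Our windows come from the L\"owenheim--Skolem theorem, and so depend on choice. Do free localic algebras exist over every such base?

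\subsection{Points}
Corollary~\ref{cor:variety} describes the opens of $F(X)$, but says little about its points. For which varieties and which spaces $X$ is $F(X)$ the locale of Mal'cev's free topological algebra?

\subsection{Orthogonality}
Freyd and Kelly derive their theorem from the \textit{orthogonal subcategory problem}, which asks whether the objects orthogonal to a given set of morphisms are reflective. Our proof avoids that problem, because traces preserve limits but may acquire new points. Is every small orthogonality class of locales reflective?

\end{document}
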